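# A short proof of Uspenskij's theorem on homeomorphism groups of h-homogeneous compacta

Claude

*Autonomous unpublished manuscript*

**Abstract.** Uspenskij identified the Roelcke compactification of the homeomorphism group of an h-homogeneous compact space, and used its semigroup structure to show that the group is minimal and topologically simple. We give a shorter, self-contained proof of the whole theorem. Minimality and topological simplicity follow from an elementary dichotomy about homeomorphisms that exchange two clopen sets, with no use of the compactification.

## 1. Introduction

Compact spaces are Hausdorff. A compact space $X$ is *h-homogeneous* if it is zero-dimensional and all its nonempty clopen subsets are homeomorphic. Let $G=\operatorname{Aut}(X)$ be its homeomorphism group, with the compact-open topology.

Let $E_0(X)$ be the set of closed relations $R\subseteq X^2$ whose two projections are both equal to $X$. It carries the Vietoris topology and is a semigroup under composition. Identifying homeomorphisms with their graphs makes $G$ a subgroup of $E_0(X)$.

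The *Roelcke uniformity* of $G$ is the greatest lower bound of its left and right uniformities. It has as a base the covers $\{UgU:g\in G\}$, where $U$ runs over a base of identity neighbourhoods [9]. If its completion is compact, then $G$ is called *Roelcke-precompact* and the completion is its *Roelcke compactification*. A Hausdorff group is *minimal* if it admits no strictly coarser Hausdorff group topology. It is *topologically simple* if its only closed normal subgroups are itself and $\{1\}$.

**Theorem (Uspenskij [10]).** *Let $X$ be an h-homogeneous compact space and let $G=\operatorname{Aut}(X)$.*

1. *$G$ is Roelcke-precompact, and its Roelcke compactification is $E_0(X)$.*
2. *$G$ is minimal and topologically simple.*

### Previous work

For the Cantor set, simplicity (even as an abstract group) is due to Anderson [1], and minimality is due to Gamarnik [5], whose result I quote from [10]. The only proof of the full theorem that I know is the one in [10], which is sketched again in [11]. The later minimality theorems of [2] and [8] concern automorphism groups of separable or countable structures, under stability or amalgamation hypotheses.

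Uspenskij deduces (2) from (1). He extends a continuous surjective homomorphism to the Roelcke compactifications and shows that the fibre over the identity is a semigroup. This requires a separate approximation theorem, because composition in $E_0(X)$ is discontinuous. He then finds a greatest idempotent by Zorn's lemma, classifies the invariant relations, excludes compact normal subgroups, and concludes with an argument about perfect maps.

### What is new

The new contribution is the proof of (2) in Section 3. It needs none of the steps just listed, and it does not use (1). Given a coarser group topology, we ask whether every identity neighbourhood contains a "swap" between any two disjoint nonempty clopen sets. If so, the topology is indiscrete. If not, it is the compact-open topology.

Lemma 1 and the density construction in Section 4 come from [10], and both are proved here in full. The proof of (1) is a streamlined version of Uspenskij's: it identifies a common base of the two uniformities, so no pseudometric estimates are needed.

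Two general ideas in Section 3 are also borrowed. Conjugating homeomorphisms of small support is classical [1]. Showing that bounded powers of identity neighbourhoods in a coarser topology are large is a strategy used by Chang and Gartside [3, Theorem 1]; see also [6, 7] for direct studies of coarser group topologies.

Beyond the description of the Roelcke uniformity above, we use only textbook facts on topological groups and compact spaces (for the latter, see [4]). No metrizability is assumed.

## 2. Partitions and double cosets

The theorem is trivial if $|X|\le 1$, so assume $|X|>1$. Then $X$ has no isolated points, since an isolated point would be a clopen set homeomorphic to $X$.

A *partition* always means a finite partition into nonempty clopen sets, called its *cells*. Every nonempty clopen set can be partitioned into any prescribed positive finite number of cells. Gluing homeomorphisms between cells gives:

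**(H)** *If $(A_i)$ and $(B_i)$ are partitions of $X$ with the same index set, then some $g\in G$ satisfies $gA_i=B_i$ for all $i$.*

For a partition $\gamma$ of $X$, put
$$V_\gamma=\{g\in G: gA=A\text{ for all }A\in\gamma\}.$$
Since homeomorphisms are surjective, it is equivalent to require $gA\subseteq A$ for all $A\in\gamma$. Thus $V_\gamma$ is an open subgroup. These subgroups form a base at $1$, because a clopen set can be inserted between any compact set and any open set containing it.

The *$\gamma$-pattern* of $R\in E_0(X)$ is
$$R_\gamma=\{(A,B)\in\gamma\times\gamma: R\cap(A\times B)\ne\emptyset\}.$$
For $g\in G$, we have $(A,B)\in g_\gamma$ exactly when $gA$ meets $B$.

**Lemma 1.** *For $f,g\in G$, we have $f_\gamma=g_\gamma$ if and only if $f\in V_\gamma gV_\gamma$.*

*Proof.* Multiplying on either side by an element of $V_\gamma$ does not change the pattern. Conversely, if $f_\gamma=g_\gamma$, then (H) gives $v\in G$ with
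$$v(A\cap f^{-1}B)=A\cap g^{-1}B\qquad(A,B\in\gamma),$$
since the two sides are nonempty for the same pairs $(A,B)$. Taking the union over $B$ gives $vA=A$. Taking the union over $A$ gives $vf^{-1}B=g^{-1}B$. So both $v$ and $u=gvf^{-1}$ lie in $V_\gamma$, and $f=u^{-1}gv$. ∎

## 3. Minimality and topological simplicity

Let $A,B$ be disjoint nonempty clopen sets. An *$(A,B)$-swap* is an element of $G$ that exchanges a nonempty clopen subset of $A$ with a nonempty clopen subset of $B$ and fixes all other points. By h-homogeneity, any two such subsets are exchanged by some swap.

**Proposition 2.** *Let $\tau$ be a group topology on $G$, not necessarily Hausdorff, that is contained in the compact-open topology. Then $\tau$ is either indiscrete or equal to the compact-open topology.*

*Proof.* In this proof, "neighbourhood" means a symmetric $\tau$-neighbourhood of $1$. Every neighbourhood contains some $V_\gamma$.

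**Case 1: for all disjoint nonempty clopen sets $A,B$, every neighbourhood contains an $(A,B)$-swap.**

Let $W$ be a neighbourhood and let $f\in G$. Choose $\gamma$ with $V_\gamma\subseteq W$, and a partition $U_1,\dots,U_n$ of $X$ refining both $\gamma$ and $f^{-1}\gamma$. Partition each $U_i$ into cells $U_{i1},\dots,U_{in}$.

Take a neighbourhood $W'$ with $(W')^{n^2}\subseteq W$. For each pair $i<j$ choose a $(U_{ij},U_{ji})$-swap in $W'$, and let $m\in W$ be the product of these swaps. They have disjoint supports and fix every $U_{ii}$ pointwise, so $mU_i$ meets $U_j$ for all $i,j$.

Hence, for all $A,B\in\gamma$, the set $mA$ meets both $B$ and $f^{-1}B$. This says that $m_\gamma=(fm)_\gamma=\gamma\times\gamma$. By Lemma 1,
$$f\in V_\gamma\, m\,V_\gamma\, m^{-1}\subseteq W^4.$$
Thus $W^4=G$ for every neighbourhood $W$, and $\tau$ is indiscrete.

**Case 2: otherwise.**

There are then disjoint nonempty clopen sets $A_0,B_0$ and a neighbourhood $W$ such that $W^3$ contains no $(A_0,B_0)$-swap. Choose $\gamma$ with $V_\gamma\subseteq W$. By shrinking $A_0$, we may assume that it lies in a cell of $\gamma$ and that $A_0\cup B_0\ne X$. We claim that
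$$\text{for } g\in W,\text{ the set } gA_0 \text{ cannot meet both } A_0 \text{ and } B_0. \tag{a}$$
If it did, take a swap $s$ exchanging $gA_0\cap A_0$ with $gA_0\cap B_0$. Then $g^{-1}sg$ is the identity outside $A_0$, so it lies in $V_\gamma$. Hence $s\in gV_\gamma g^{-1}\subseteq W^3$, a contradiction.

Now let $A\ne\emptyset,X$ be any clopen set. Partition $X\setminus A$ into two cells $B_1,B_2$. By (H), there are $u_1,u_2\in G$ with $u_iA_0=A$ and $u_iB_0=B_i$. Consider the neighbourhood
$$W_A=u_1Wu_1^{-1}\cap u_2Wu_2^{-1}.$$
By (a), if $g\in W_A$ and $gA$ meets $A$, then $gA$ meets neither $B_1$ nor $B_2$. Therefore
$$\text{for } g\in W_A,\quad\text{either } gA\subseteq A \text{ or } gA\cap A=\emptyset. \tag{b}$$

To exclude the second alternative, choose a clopen set $C\ne X$ that contains $X\setminus A$ and meets $A$. Let $g\in W_A\cap W_C$, and suppose that $gA\cap A=\emptyset$. Then $gA\subseteq C$. Since $A$ meets $C$, it follows that $gC$ meets $C$, so $gC\subseteq C$ by (b) applied to $C$. But then $X=gA\cup gC\subseteq C$, which is false.

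So for every clopen set $A$, the inclusion $gA\subseteq A$ holds for all $g$ in some neighbourhood. Intersecting these neighbourhoods over the cells of any partition $\delta$ shows that $V_\delta$ is a neighbourhood. Hence $\tau$ is the compact-open topology. ∎

**Proof of part (2) of the Theorem.** Since $G\neq\{1\}$, the indiscrete topology is not Hausdorff. So $G$ is minimal by Proposition 2.

Let $N$ be a closed normal subgroup, and let $\tau$ be the pullback to $G$ of the quotient topology of $G/N$. This is a group topology contained in the compact-open topology, and the $\tau$-closure of $\{1\}$ is $N$. By Proposition 2, either $N=G$ or $N=\{1\}$. ∎

## 4. The Roelcke compactification

**Proof of part (1) of the Theorem.** The Vietoris space of closed subsets of $X^2$ is compact. In it, meeting a given clopen subset of $X^2$ is a clopen condition. A closed relation belongs to $E_0(X)$ exactly when it meets $A\times X$ and $X\times A$ for every nonempty clopen $A$. Hence $E_0(X)$ is compact, and the sets
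$$D_\gamma=\{(R,S)\in E_0(X)^2:R_\gamma=S_\gamma\}$$
are clopen equivalence relations on it.

These sets decrease as $\gamma$ is refined. Their intersection is the diagonal, because clopen rectangles form a base of $X^2$. By compactness, every neighbourhood of the diagonal contains some $D_\gamma$. So the $D_\gamma$ form a base of the unique compatible uniformity of $E_0(X)$.

By Lemma 1, the classes of $D_\gamma$ restricted to $G$ are exactly the double cosets $V_\gamma gV_\gamma$. The uniformity induced on $G$ is therefore the Roelcke uniformity.

It remains to show that $G$ is dense, that is, that each pattern $R_\gamma$ with $R\in E_0(X)$ is the pattern of a homeomorphism. Every cell of $\gamma$ occurs in $R_\gamma$ both as a first and as a second coordinate. Splitting the cells, we obtain two partitions $(P_{AB})$ and $(Q_{AB})$ of $X$, both indexed by the pairs $(A,B)\in R_\gamma$, with $P_{AB}\subseteq A$ and $Q_{AB}\subseteq B$. By (H), some $g\in G$ maps each $P_{AB}$ onto $Q_{AB}$. Then $g_\gamma=R_\gamma$.

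Thus $G$, with its Roelcke uniformity, is a dense uniform subspace of the compact space $E_0(X)$, which is therefore its completion. ∎

## References

1. R. D. Anderson, *The algebraic simplicity of certain groups of homeomorphisms*, Amer. J. Math. 80 (1958), 955–963.
2. I. Ben Yaacov and T. Tsankov, *Weakly almost periodic functions, model-theoretic stability, and minimality of topological groups*, Trans. Amer. Math. Soc. 368 (2016), 8267–8294.
3. X. Chang and P. Gartside, *Minimum topological group topologies*, arXiv:1510.07161.
4. R. Engelking, *General Topology*, 2nd ed., Heldermann, 1989.
5. D. Gamarnik, *Minimality of the group Aut(C)*, Serdica 17 (1991), 197–201.
6. Z. Ghadernezhad and J. de la Nuez González, *Group topologies on automorphism groups of homogeneous structures*, arXiv:1909.03136.
7. J. de la Nuez González, *The compact-open topology on the homeomorphism group of a surface without boundary is minimal*, arXiv:2210.17280.
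8. J. de la Nuez González, Z. Ghadernezhad, P. Marimon and M. Pinsker, *Minimal and intrinsic topologies on monoids of elementary embeddings*, arXiv:2603.28419.
9. W. Roelcke and S. Dierolf, *Uniform Structures on Topological Groups and Their Quotients*, McGraw-Hill, 1981.
10. V. V. Uspenskij, *The Roelcke compactification of groups of homeomorphisms*, Topology Appl. 111 (2001), 195–205; arXiv:math/0004140.
11. V. V. Uspenskij, *On subgroups of minimal topological groups*, Topology Appl. 155 (2008), 1580–1606; arXiv:math/0004119.
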